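\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\sB{{\mathcal B}}
\newcommand\sF{{\mathcal F}}
\newcommand\sH{{\mathcal H}}
\newcommand\sP{{\mathcal P}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\eps{\epsilon}

\title{Quenched free energies of random heteropolymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-avoiding walk, bridge, random heteropolymer, HP model, charged
polymer, quenched free energy, self-averaging}
\subjclass[2020]{60K37, 82B41, 82B44, 82D60}

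\begin{document}

\begin{abstract}
A heteropolymer is a lattice walk whose monomers carry random types and interact
according to those types. We ask whether its quenched free energy exists and is
non-random. The partition function is neither sub- nor supermultiplicative, and
the usual unfolding of a walk into bridges destroys its interactions.

Two theorems are proved. The first concerns self-avoiding walks on $\ZZ^d$,
$d\ge2$, with independent monomer types and a bounded potential of finite range.
The quenched free energy exists at every temperature and equals that of bridges.
Consequently, the ground-state energy in the HP model of protein folding obeys a
law of large numbers, and a random sequence can be folded asymptotically
optimally in polynomial time.

The second theorem shows that the quenched free energy of the charged polymer
exists and is self-averaging in every dimension $d\ge1$. This answers a question
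of Caravenna, den Hollander, P\'etr\'elis, and Poisat.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{heteropolymer} is a chain of monomers of several types. In the models
considered here, the chain is a walk on $\ZZ^d$ and the types are drawn at
random and then frozen. Two monomers that come close to one another contribute
an energy depending on their types. The first question about such a model is
whether its partition function has a non-random exponential growth rate, known
as the \emph{quenched free energy}.

Subadditivity does not apply directly. Splitting a walk loses the interactions
between its two halves, and two walks placed end to end may collide. Grimmett
and Li \cite{GL} faced a similar lack of submultiplicativity for weighted
self-avoiding walks (SAWs) with steps of unbounded length. By extending the
unfolding argument of Hammersley and Welsh \cite{HW}, they showed that walks
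have the same growth rate as \emph{bridges}, which can be concatenated. They
deduced that this growth rate is a true limit. We follow their plan.

Unfolding may separate a positive proportion of the interacting pairs. In its
place, we cut the walk along hyperplanes that it meets rarely, reflect whole
regions of space, and reconnect the loose ends. This raises a difficulty that is
specific to disordered chains. Reconnection permutes stretches of the chain and
reverses some of them, so that the new bridge is a fold of a \emph{different}
sequence, and this sequence depends on the walk. However, only $e^{o(n)}$
rearrangements arise, and each of them has the law of the original sequence.
Concentration of measure controls them all at once.

The main results may be stated informally as follows. The precise versions are
Theorems \ref{thm:saw} and \ref{thm:charged}.

\begin{theorem}\label{thm:0}
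Let the monomer types be independent and identically distributed. The quenched
free energy exists almost surely, and is non-random, for
\begin{itemize}
\item[(a)] SAWs on $\ZZ^d$, $d\ge2$, with any bounded potential of finite range,
\item[(b)] the charged polymer on $\ZZ^d$, $d\ge1$, when the charges have an
exponential moment.
\end{itemize}
In case {\rm(a)} it equals the quenched free energy of bridges.
\end{theorem}

Part (a) includes the HP model of Lau and Dill \cite{LD} and, after a
truncation, the random-coupling model of Shakhnovich and Gutin \cite{SG}. The
closest earlier work is that of Orlandini, Tesi, and Whittington \cite{OTW},
and of Janse van Rensburg with these authors \cite{JOTW}. They proved
self-averaging for self-interacting random copolymers in classes that can be
concatenated, such as unfolded walks and polygons; see the review \cite{SW}. To
our knowledge, the case of unrestricted walks with attraction has remained open.
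Attraction is an obstacle even without disorder. In that setting, Hammond and
Helmuth \cite{HH} adapted the Hammersley--Welsh argument to weak attraction; see
also the discussion in \cite{PT}.

The charged polymer was introduced by Kantor and Kardar \cite{KK}. Its annealed
version is studied in \cite{BHP,CHPP}, and a directed quenched version in
\cite{DGH}; see also \cite[Chap.\ 8]{dH}. Caravenna, den Hollander,
P\'etr\'elis, and Poisat \cite{CHPP} ask whether the quenched free energy is
self-averaging, and part (b) shows that it is. They ask also whether the
quenched model has a collapse transition, and we do not address this.

The combination of reflection with a concentration inequality goes back to work
of Alexander \cite{Alex} and Rhee \cite{Rhee} on rates of convergence in
subadditive problems. Local rerouting of a SAW is familiar from Kesten's pattern
theorem \cite{Kes}. The version needed here, Proposition \ref{prop:surgery},
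differs in that it applies in surroundings of any density and keeps every strand
that leaves the region of surgery.

The paper is arranged as follows. Self-avoiding heteropolymers are introduced in
Section \ref{sec:saw}, together with the application to ground states. The
charged polymer is the subject of Section \ref{sec:charged}. Section
\ref{sec:surgery} contains the reconnection argument, and the two main theorems
are proved in Sections \ref{sec:pfsaw} and \ref{sec:pfcharged}.

Points of $\ZZ^d$ are called \emph{sites}, and $e_1,\dots,e_d$ are the unit
vectors. The letter $C$ denotes a constant, depending only on the model, whose
value may change from line to line.

\section{Self-avoiding heteropolymers and bridges}\label{sec:saw}

An \emph{$n$-site walk} is a sequence $\pi=(\pi_1,\dots,\pi_n)$ of sites in
which consecutive terms are neighbours. It is a SAW if its terms are distinct.
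The \emph{height} of a site is $h(x)=x_1$, and $\pi$ is a \emph{bridge} if
$$
h(\pi_1)\le h(\pi_i)\le h(\pi_n),\qquad 1\le i\le n.
$$

Let $(\xi_i:i\ge1)$ be independent and identically distributed \emph{types},
with values in any measurable space. Let $(\zeta_{ij}:i<j)$ be independent and
identically distributed \emph{couplings}, independent of the types, and put
$\zeta_{ji}=\zeta_{ij}$. A \emph{potential} is a bounded measurable function
$U(a,b,z,\rho)$ that is symmetric in the types $a$, $b$ and vanishes for
$\rho>R$, where $R\ge1$ is an integer. It may take either sign, and it includes
the inverse temperature. The energy of a SAW is
\begin{equation}\label{eq:H}
H(\pi)=\sum_{j>i+1}U\bigl(\xi_i,\xi_j,\zeta_{ij},|\pi_i-\pi_j|\bigr),
\end{equation}
where $|\cdot|$ is Euclidean distance. Let $Z_n$ be the sum of $e^{H(\pi)}$ over
the $n$-site SAWs from the origin. Let $B_n$ be the same sum restricted to
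bridges.

\begin{example}\label{ex:models}
In the HP model, the types are $\mathsf H$ and $\mathsf P$, and $U=\beta$ if
$a=b=\mathsf H$ and $\rho=1$, with $U=0$ otherwise. A polyampholyte with
screened charges is given by $U=-\beta ab\,1_{\{\rho=1\}}$. The random-coupling
model is given by $U=\beta z\,1_{\{\rho=1\}}$.
\end{example}

\begin{theorem}[Quenched bridge theorem]\label{thm:saw}
Let $d\ge2$ and let $U$ be a potential. There exists a constant $f=f(U)$ such
that
$$
\lim_{n\to\infty}\frac1n\log Z_n=\lim_{n\to\infty}\frac1n\log B_n=f
$$
almost surely and in $L^1$. Furthermore,
\begin{equation}\label{eq:rate}
\EE\log Z_n\le fn+Cn^{3/4}\sqrt{\log n},\qquad n\ge2.
\end{equation}
\end{theorem}

\begin{remark}[Gaussian couplings]
The almost-sure limits persist in the random-coupling model with Gaussian
couplings. Let $\zeta'$ be $\zeta$ truncated at a high level. Given $\lambda>0$,
we may choose the level so that $\EE e^{\lambda|\zeta_{12}-\zeta_{12}'|}\le2$.
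There are at most $(2d)^n$ walks, each with at most $dn$ contacts. By Markov's
inequality and the Borel--Cantelli lemma, the truncation eventually changes
every $H(\pi)$ by at most $Cn/\lambda$. Now apply Theorem \ref{thm:saw} to
$\zeta'$, and let $\lambda\to\infty$.
\end{remark}

Let $M_n$ be the maximum of $H$ over $n$-site SAWs, and let $M_n^{\rm b}$ be its
maximum over $n$-site self-avoiding bridges. In the HP model with $\beta=1$,
$M_n$ is the greatest number of $\mathsf{HH}$ contacts in any fold of the
sequence. Its computation is NP-hard in two and three dimensions \cite{BL,CGP}.
The worst-case approximation algorithms known to us achieve only a fixed
fraction of the optimum, such as $\frac13$ on $\ZZ^2$; see \cite{HI,New}. Random
sequences behave better.

\begin{corollary}\label{cor:ground}
Let $d\ge2$.
\begin{itemize}
\item[(a)] For every potential, $M_n/n$ and $M_n^{\rm b}/n$ converge almost
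surely to the same constant $\kappa$.
\item[(b)] Consider the HP model with $\beta=1$ and $\PP(\xi_1=\mathsf H)>0$.
There is a polynomial-time algorithm that folds $\xi_1,\dots,\xi_n$ into a SAW
$\pi^n$ such that $H(\pi^n)/M_n\to1$ almost surely.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The partition function with potential $\lambda U$ satisfies
$$
M_n\le\lambda^{-1}\log Z_n\le M_n+\lambda^{-1}n\log(2d),\qquad\lambda>0,
$$
and similarly for bridges. By Theorem \ref{thm:saw}, both sequences converge to
$\kappa=\lim_{\lambda\to\infty}f(\lambda U)/\lambda$.

(b) A four-site bridge may make a contact between its ends, and concatenating
such bridges shows that $\kappa>0$. Divide the sequence into blocks of
$m=\lceil\log n\rceil$ monomers, separated by single monomers. Find an optimal
bridge for each block by exhaustive search among at most $(2d)^m$ walks. Join
these bridges by steps in the direction $e_1$, and finish with a straight run.
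The energy is at least the sum of the optima of the blocks. These optima are
independent, lie in $[0,dm]$, and have mean $(\kappa+o(1))m$. By Hoeffding's
inequality, $H(\pi^n)\ge(\kappa-o(1))n$ almost surely.
\end{proof}

\section{The charged polymer}\label{sec:charged}

In this section the walk may revisit sites, and $d\ge1$. The types $\xi_i$ are
independent and identically distributed real \emph{charges}, with
$\EE e^{\theta|\xi_1|}<\infty$ for some $\theta>0$. The local time and the charge
of an $n$-site walk $\pi$ at the site $x$ are
$$
L_x=|\{i:\pi_i=x\}|,\qquad Q_x=\sum_{i:\pi_i=x}\xi_i.
$$
Write $\|Q\|^2=\sum_xQ_x^2$. For $\beta>0$, let
$$
Y_n=\sum_\pi e^{-\beta\|Q\|^2},
$$
where the sum is over all $n$-site walks from the origin. Note that
$$
\|Q\|^2=\sum_i\xi_i^2+2\sum_{i<j}\xi_i\xi_j1_{\{\pi_i=\pi_j\}},
$$
so that like charges repel and unlike charges attract. Omitting the diagonal
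term, or averaging over simple random walk instead of summing, changes the free
energy only by a constant.

\begin{theorem}[Self-averaging]\label{thm:charged}
Let $d\ge1$ and $\beta>0$. There exists a constant $g$ such that
$n^{-1}\log Y_n\to g$ almost surely and in $L^1$. If $\EE\xi_1=0$, then
$g=\log(2d)$.
\end{theorem}

Local times are unbounded in this model, so that concentration is not automatic.
It is obtained in Lemmas \ref{lem:tame} and \ref{lem:conc}.

\begin{remark}[One dimension]
When $d=1$, a chain that doubles back on itself may gain energy by neutralizing
one strand against the other. The proof identifies $g$ as the greater of two
growth rates, one for bridges and one for such `hairpins'. We do not know
whether hairpins are ever strictly better.
\end{remark}

\section{Reconnection of paths}\label{sec:surgery}

This section is deterministic, and $d\ge2$. For a set $K$ of sites, let $K^s$ be
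the set of sites within $\ell^\infty$-distance $s$ of $K$. Sites at
$\ell^\infty$-distance $1$ are \emph{$*$-adjacent}. Two graphs \emph{agree off}
$K$ if they have the same vertices outside $K$, and the same edges having at
least one endpoint outside $K$. An \emph{end} is a vertex of degree at most $1$,
and a \emph{polygon} is a cycle of $\ZZ^d$. Let $F\vee K$ be the graph obtained
from $F$ by adding the sites of $K$ and joining every $*$-adjacent pair of them.

\begin{proposition}\label{prop:surgery}
There exists $r=r(d)$ with the following property. Let $F$ be a finite subgraph
of $\ZZ^d$ with all degrees at most $2$. Let $K$ be a finite non-empty set such
that $F\vee K$ is connected, and such that each $*$-component of $K$ contains an
even number of vertices of degree $1$ in $F$.
\begin{itemize}
\item[(a)] If every end of $F$ lies in $K$, then some polygon agrees with $F$
off $K^r$.
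\item[(b)] If every end lies in $K$ except for two vertices $o,o'\notin K^r$ of
degree $1$, then some SAW from $o$ to $o'$ agrees with $F$ off $K^r$.
\end{itemize}
\end{proposition}

In the proof, a \emph{forest} is a finite graph on sites that has no cycle and
has all degrees at most $2$. Besides edges of $\ZZ^d$, it may contain
\emph{virtual edges}, which join arbitrary sites. We use the diamonds
$$
O_k=\Bigl\{x:\sum_i\max(x_i,-1-x_i)\le k\Bigr\},\qquad O_k(z)=z+O_k,
$$
and their layers $S_k=O_k\setminus O_{k-1}$. The first lemma moves ends inwards
by one layer without creating a cycle.

\begin{lemma}\label{lem:layer}
There exists $k_0=k_0(d)\ge2$ such that the following holds for $k>k_0$. Suppose
a forest has no vertex in $O_{k-1}$ and no isolated vertex in $S_k$. Each of its
ends in $S_k$ may be joined to a neighbour in $S_{k-1}$ in such a way that the
result is a forest.
\end{lemma}

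\begin{proof}
The layer $S_k$ is a disjoint union of $2^d$ reflected copies of
$\Delta_k=\{x\ge0:\sum_ix_i=k\}$, and we treat these one at a time. Fix a prime
$p>10^{d+1}$, and call $u\in\Delta_{k-1}$ \emph{special} if $p$ divides
$\sum_i10^iu_i$. Distinct special sites are at $\ell^1$-distance greater than
$4$.

We claim that, for large $k$, there is a map $\alpha:\Delta_k\to\Delta_{k-1}$
sending each site to a neighbour, under which special sites have at most two
preimages and other sites at most one. By Hall's theorem, it suffices to find a
fractional map with these properties.

Let $\psi(s)=\max(s-p,0)$ and $\sigma(x)=\sum_i\psi(x_i)$. Let $x\in\Delta_k$
send mass $\psi(x_i)/\sigma(x)$ to $x-e_i$. A site $u\in\Delta_{k-1}$ receives
the mass
$$
\frac{\sigma(u)+q}{\sigma(u)+1},\qquad\text{where }q=|\{i:u_i\ge p\}|.
$$
This equals $1$ if $q=1$, and it never exceeds $1+\eps$, where $\eps=d/(k-dp)$.
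If $q\ge2$, choose $i$ such that $u_i$ is maximal, and $j\ne i$ such that
$u_j\ge p$. One of the sites $u^m=u+m(e_i-e_j)$, $0\le m<p$, is special. Move
the excess at $u$ along this sequence to the first special site. To pass it from
$u^m$ to $u^{m+1}$, redirect mass sent by their common neighbour $x=u^m+e_i$.
Since $x_i$ is a largest coordinate of $x$, the mass originally sent from $x$ to
$u^m$ is at least $1/d$. Each $x$ redirects at most $d^2p$ excesses, and each
special site receives at most $d^2p$. The claim follows once
$d^2p\eps\le1/d$.

Whenever two ends have the same image under $\alpha$, at least one of them has
two neighbours in $\Delta_{k-1}$, since no two of the corners $ke_i$ share such
a neighbour. Set one such end aside. Join every other end $x$ to $\alpha(x)$.
These images are distinct and unoccupied, so no cycle is formed.

For each end $x$ that was set aside, choose a second neighbour
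$u'\in\Delta_{k-1}$ besides $u=\alpha(x)$. The pairs $\{u,u'\}$ are disjoint,
because special sites are far apart. Treat these ends in turn. Both $u$ and $u'$
have degree at most $1$, and at most one of them is the other end of the path
containing $x$. Join $x$ to one that is not.
\end{proof}

\begin{lemma}\label{lem:connected}
There exists $r_1=r_1(d)$ with the following property. Let $K$ be finite,
non-empty and $*$-connected. Let $F$ be a forest whose ends lie in $K$, and
whose virtual edges have no endpoint in $K^{r_1}$. Then some cycle, having the
same virtual edges, agrees with $F$ off $K^{r_1}$.
\end{lemma}

\begin{proof}
To \emph{clear} a diamond is to delete the edges with both endpoints in it, and
then to delete its isolated vertices. Its remaining vertices lie in its outer
layer. Let $k=k_0+d$. By clearing $O_k(z)$ and applying Lemma \ref{lem:layer}
$d$ times, we obtain a forest that is unchanged off $O_k(z)$, and whose ends in
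$O_k(z)$ lie in $O_{k_0}(z)$.

Note that $O_{k_0}(z)\subseteq O_k(z')$ if $z$ and $z'$ are $*$-adjacent. This
permits the following \emph{sweep}. Let $K'$ be a finite $*$-connected set such
that the diamonds $O_k(z)$, $z\in K'$, cover the ends, and let $z_0\in K'$. List
$K'$ so that $z_0$ is last and every other site is $*$-adjacent to a later one.
Perform the above operation at each site in turn. Before each operation, the
ends are covered by the diamonds of the sites not yet treated. Therefore they
lie finally in $O_{k_0}(z_0)$.

We may assume that $0\in K$. Sweep along $K$, finishing at $0$. Let $m=m(d)$ be
large, and let $D=[0,4m]\times[-2m,2m]^{d-1}$. Delete the vertices in the
interior of $D$, and sweep along the boundary of $D$, finishing again at $0$.
Now all ends lie in $O_{k_0}$, and the forest has no vertex in $D$ at distance
greater than $k+1$ from the boundary.

Next, clear $O_{m+k}(me_1)$. This diamond contains $O_{k_0}$, and it meets the
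forest only in sites with $x_1\le k+1$. Hence the ends now lie in the lower half
of its outer layer. Their projections along $e_1$ are distinct, and lie in
$[-t,t]^{d-1}$ where $t=2k+3$. Extend every end in the direction $e_1$, through
the empty interior of the diamond, to height $m$.

Fix a Hamiltonian path $\gamma$ of $[-t,t]^{d-1}$, and order the ends along
$\gamma$. If there are more than two ends, some two consecutive ends belong to
different paths. Extend all ends by one step in the direction $e_1$, and join
these two along the copy of $\gamma$ at the new height. Repeat until two ends
remain, and join these in the same way. For large $m$, this takes place in the
empty interior of the diamond, and it yields a single cycle.

All changes were made within a bounded distance of $K$. If the forest becomes
empty at some stage, then $F$ lay within that distance, and any unit square
containing $0$ will serve.
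\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surgery}]
In case (b), add a virtual edge between $o$ and $o'$, to be removed at the end.
Tile $\ZZ^d$ by cubes of side $s=2r_1+2$, and let $r=r_1+s+1$. Let
$K_1,\dots,K_m$ be the $*$-components of the union of those tiles that meet
$K^1$. They are at mutual distance greater than $s$.

Delete the vertices of $F$ that lie in $K$. Since $F\vee K$ is connected, every
cycle of $F$ is broken, and we obtain a forest with all its ends in the $K_i$.
If it is empty, a unit square near $K$ will serve. Otherwise, regard its paths
as the edges of a multigraph with vertices $K_1,\dots,K_m$. By the hypotheses,
this multigraph is connected and has even degrees. Following an Euler circuit,
we may join the paths into one cycle by virtual edges, each having both
endpoints in a single $K_i$.

For $i=1,\dots,m$ in turn, remove the virtual edges within $K_i$ and apply Lemma
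\ref{lem:connected} to $K_i$. Each application restores a single cycle and
leaves the other virtual edges in place. The final cycle is as required.
\end{proof}

\section{Proof of Theorem \ref{thm:saw}}\label{sec:pfsaw}

Two bridges may be joined through a straight run of $R$ further monomers in the
direction $e_1$, and they do not then interact. Hence $b_n=\EE\log B_n$ satisfies
$b_{m+n+R}\ge b_m+b_n-C$. Since $|b_n|\le Cn$, the limit $f=\lim b_n/n$ exists
and is finite, and
\begin{equation}\label{eq:bridge}
b_n\le fn+C.
\end{equation}
Our main task is to prove \eqref{eq:rate}. For this we must allow the monomers
to appear out of order.

A \emph{configuration} is a finite subgraph $F$ of $\ZZ^d$, with degrees at most
$2$, whose vertices carry distinct positive integer labels. Its energy $H(F)$ is
the sum of $U(\xi_i,\xi_j,\zeta_{ij},|x-y|)$ over the unordered pairs of
vertices $x$, $y$ not joined by an edge of $F$, where $i$ and $j$ are their
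labels. This extends \eqref{eq:H}. A \emph{break} is an edge whose two labels
are not consecutive integers. For a finite, non-empty, non-random family $\sF$
of configurations, let
$$
\Phi(\sF)=\log\sum_{F\in\sF}e^{H(F)-f|F|},\qquad\Psi(\sF)=\EE\,\Phi(\sF),
$$
where $|F|$ is the number of vertices. The value of $\Psi$ is unchanged by a
translation, by a coordinate reflection, or by applying a fixed injection to the
labels.

\begin{lemma}\label{lem:psi}
Suppose all labels in $\sF$ are at most $N$, where $N\ge2$.
\begin{itemize}
\item[(a)] We have $\PP(|\Phi(\sF)-\Psi(\sF)|\ge t)\le2e^{-t^2/(CN)}$ for $t>0$.
\item[(b)] If $\sF$ is the union of the families $\sF_1,\dots,\sF_M$, then
$$
\Psi(\sF)\le\max_i\Psi(\sF_i)+\log M+C\sqrt{N\log M}.
$$
\item[(c)] Suppose each $F\in\sF$ is replaced by a graph that agrees with it off
$K^r$, where $K=K(F)$ consists of at most $k\le N$ sites of a fixed cube of side
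$N$. Give its vertices in $K^r$ the new labels $N+1,N+2,\dots$, and keep the
other labels. This creates at most $Ck$ breaks, and the resulting family $\sF'$
satisfies
$$
\Psi(\sF)\le\Psi(\sF')+Ck\log N.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The blocks $(\xi_j,\zeta_{1j},\dots,\zeta_{j-1,j})$, $j\le N$, are independent.
Changing the $j$th block affects only the interactions of the monomer labelled
$j$, of which there are boundedly many. It therefore changes $\Phi$ by at most
$C$. By the bounded-difference inequality \cite{McD},
$\EE e^{\lambda(\Phi-\Psi)}\le e^{CN\lambda^2}$ for real $\lambda$, which gives
(a). It gives also
$\EE\max_i(\Phi(\sF_i)-\Psi(\sF_i))\le C\sqrt{N\log M}$. Part (b) follows, since
$\Phi(\sF)\le\max_i\Phi(\sF_i)+\log M$.

In (c), the replacement changes $H(F)-f|F|$ by at most $Ck$. The configuration
$F$ is determined by its image, the set $K$, and its own labelled restriction to
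$K^r$. The map is therefore at most $N^{Ck}$-to-one.
\end{proof}

A path or cycle with $k\ge1$ breaks consists of at most $k+1$ runs of
consecutive labels, and a run is determined by its first and last label. If the
labels are at most $N$, there are at most $N^{Ck}$ possibilities for the
sequence of labels. This is how part (b) will be used.

Let $\sP_m$ be the family of $m$-site polygons through the origin, labelled
$1,\dots,m$ in cyclic order starting at the origin.

\begin{lemma}\label{lem:polygon}
For even $m\ge4$, we have $\Psi(\sP_m)\le C\sqrt{m\log m}$.
\end{lemma}

\begin{proof}
In each polygon choose a \emph{bottom} site and a \emph{top} site, at which the
second coordinate is least and greatest, respectively. There are at most
$(2m+1)^{2d}$ possibilities for this pair of sites. By Lemma \ref{lem:psi}(b),
the polygons with some fixed pair form a family $\sQ$ satisfying
\begin{equation}\label{eq:Q}
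\Psi(\sP_m)\le\Psi(\sQ)+C\sqrt{m\log m}.
\end{equation}

Take $m$ arbitrary members of $\sQ$, shift the labels of the $j$th by $(j-1)m$,
and reflect alternate members in the first coordinate. Place the bottom site of
the first at the origin. Place the bottom site of each subsequent polygon at the
top site of its predecessor, shifted by $(R+1)e_2$. The polygons do not
interact, and they lie in the slab $|x_1|\le2m$. Add the straight path parallel
to $e_1$ that passes through $-(R+1)e_2$ and has endpoints $o$, $o'$ at heights
$\mp(2m+r+1)$. Give it new consecutive labels. The resulting family $\sF$
satisfies
$$
\Psi(\sF)\ge m\Psi(\sQ)-Cm.
$$

Let $K$ be the union of the $m$ segments of length $R+1$, parallel to $e_2$,
that link these objects in succession. Proposition \ref{prop:surgery}(b) turns
each member of $\sF$ into a SAW from $o$ to $o'$, and this SAW is a bridge. With
the labelling of Lemma \ref{lem:psi}(c), it has at most $Cm$ breaks, and its
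labels are at most $Cm^2$.

Classify these bridges by their sequences of labels. There are at most
$e^{Cm\log m}$ classes. Each has $\Psi\le C$, by \eqref{eq:bridge} and
invariance under relabelling. By Lemma \ref{lem:psi}(b,\,c),
$$
m\Psi(\sQ)\le Cm\log m+C\sqrt{m^3\log m}.
$$
The claim follows by \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:saw}]
Write $\eps_n=n^{3/4}\sqrt{\log n}$. For each $n$-site SAW $\pi$ from the
origin, choose hyperplanes
$$
\Pi_1=\{x_1=a_1+\tfrac12\},\qquad\Pi_2=\{x_2=a_2+\tfrac12\},
\qquad a_1,a_2\in\ZZ,
$$
as follows. The hyperplane $\Pi_1$ passes within distance $\sqrt n+1$ of
$\pi_1$, and $\Pi_2$ passes within the same distance of $\pi_n$. At most
$C\sqrt n$ sites of $\pi$ lie within distance $R$ of either. Such a choice
exists by averaging.

The \emph{data} of $\pi$ are $a_1$, $a_2$, $\pi_n$, and the sites of $\pi$
within distance $R$ of the hyperplanes, together with their labels and incident
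edges. The data take at most $e^{C\sqrt n\log n}$ values. Fix one value. The
hyperplanes divide $\ZZ^d$ into four quadrants. Let $\sF_1,\dots,\sF_4$ be the
families of restrictions to these quadrants of the walks with the given data. A
walk is determined by its restrictions, and its energy differs from the sum of
theirs by at most $C\sqrt n$. By Lemma \ref{lem:psi}(b), for a suitable value of
the data,
\begin{equation}\label{eq:quadrants}
\EE\log Z_n-fn\le\sum_{q=1}^4\Psi(\sF_q)+C\eps_n.
\end{equation}
We shall show that $\Psi(\sF_q)\le C\eps_n$. We may assume that the walks meet
the $q$th quadrant, since otherwise $\Psi(\sF_q)=0$.

Take four arbitrary members of $\sF_q$, and shift their labels by $0$, $n$,
$2n$, $3n$. Place one in each quadrant by means of the reflections in $\Pi_1$
and $\Pi_2$. Their unions $F$ form a family $\sF$ with
\begin{equation}\label{eq:four}
\Psi(\sF)\ge4\Psi(\sF_q)-C\sqrt n.
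\end{equation}
Each $F$ consists of at most $C\sqrt n$ paths. The positions and degrees of its
ends are determined by the data, and are therefore symmetric under both
reflections.

Let $K$ contain the ends of $F$. If the $q$th quadrant contains $\pi_1$, include
also the segment from $\pi_1$ to its mirror image in $\Pi_1$, and the reflection
of this segment in $\Pi_2$. Do likewise for $\pi_n$, with the roles of the
hyperplanes exchanged. Then $|K|\le C\sqrt n$. Any end that is not an image of
$\pi_1$ or $\pi_n$ is adjacent to one of its mirror images. Hence each
$*$-component of $K$ is invariant under one of the two reflections. The
reflections fix no site, so each component contains an even number of vertices
of degree $1$.

As long as two components of $F\vee K$ lie within $\ell^\infty$-distance $2r+R$
of one another, add to $K$ a shortest lattice path between them. This happens at
most $C\sqrt n$ times, and it preserves both the parity condition and the bound
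$|K|\le C\sqrt n$. Now apply Proposition \ref{prop:surgery}(a) to each component
of $F\vee K$. We obtain at most $C\sqrt n$ polygons, no two of which interact.
With the labelling of Lemma \ref{lem:psi}(c), they have at most $C\sqrt n$
breaks in all, and their labels are at most $Cn$. They lie in a fixed cube of
side $Cn$.

Classify the outcomes by the number $k$ of polygons, a starting site on each,
and the sequence of labels around each. There are at most $e^{C\sqrt n\log n}$
classes. Consider a class whose polygons have sizes $m_1,\dots,m_k$. Its sum of
weights is at most the product of $k$ sums, the $i$th being over a translated
and relabelled copy of $\sP_{m_i}$. By Lemma \ref{lem:polygon} and the
Cauchy--Schwarz inequality, its value of $\Psi$ is at most
$$
C\sum_{i=1}^k\sqrt{m_i\log m_i}\le C\sqrt{kn\log n}\le C\eps_n.
$$
By Lemma \ref{lem:psi}(b,\,c), $\Psi(\sF)\le C\eps_n$. Inequality
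\eqref{eq:rate} follows by \eqref{eq:quadrants} and \eqref{eq:four}.

Since $Z_n\ge B_n$, we deduce that $n^{-1}\EE\log Z_n\to f$. Almost-sure
convergence, for both $Z_n$ and $B_n$, follows by Lemma \ref{lem:psi}(a) and the
Borel--Cantelli lemma. Convergence in $L^1$ holds by boundedness.
\end{proof}

\section{Proof of Theorem \ref{thm:charged}}\label{sec:pfcharged}

For a family $\sF$ of labelled walks, or of collections of labelled walks, we
now write
$$
\Phi(\sF)=\log\sum_{F\in\sF}e^{-\beta\|Q\|^2},\qquad\Psi(\sF)=\EE\,\Phi(\sF).
$$
Once again, $\Psi$ is invariant under a fixed relabelling. By considering a
straight walk,
\begin{equation}\label{eq:trivial}
-\beta\sum_{i\le n}\xi_i^2\le\log Y_n\le n\log(2d).
\end{equation}
The variables $n^{-1}\log Y_n$ are therefore uniformly integrable, and it
suffices to prove almost-sure convergence. Let
$g_-=\liminf n^{-1}\EE\log Y_n$, which is finite.

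Let $\sB_m$ be the family of $m$-site bridges from the origin, not necessarily
self-avoiding. Bridges joined by single steps in the direction $e_1$ occupy
disjoint sets of sites. By concatenating them, and finishing with a straight
run, we find that
\begin{equation}\label{eq:lower}
\Psi(\sB_m)\le g_-m,\qquad
\liminf_{n\to\infty}\frac1n\log Y_n\ge\frac{\Psi(\sB_m)}m\quad\text{a.s.},
\end{equation}
the latter by the strong law of large numbers.

We treat first the neutral case.

\begin{proposition}\label{prop:neutral}
If $\EE\xi_1=0$, then $n^{-1}\log Y_n\to\log(2d)$ almost surely.
\end{proposition}

\begin{proof}
We may assume that $\xi_1$ is not identically $0$. Let $\eps>0$ and
$\Lambda=\{0,\dots,L\}^d$. The largest eigenvalue of the adjacency matrix of
$\Lambda$ tends to $2d$ as $L\to\infty$. For large $L$, and then for large $m$,
there are therefore at least $(2d)^{2m}e^{-\eps m}$ closed walks of $2m$ steps
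in $\Lambda$ starting at $0$. In this proof, $O(\cdot)$ terms may depend on $L$.

On each of the two parity classes of $\Lambda$, fix a spanning tree whose edges
join sites with a common neighbour in $\Lambda$. We prolong a closed walk
according to the following fixed timetable. For each edge $\{u,v\}$ of the two
trees in turn, walk to a common neighbour $y$, and make a \emph{round} of
$\lceil m^{2/3}\rceil$ excursions, each being either $y,u,y$ or $y,v,y$.
Finally, walk to height $L$, staying in $\Lambda$ throughout. The result is a
bridge with $m'=2m+O(m^{2/3})$ sites. The choices between $u$ and $v$ remain at
our disposal.

With probability tending to $1$ as $m\to\infty$, the following hold.
\begin{itemize}
\item[(i)] At least half of the closed walks have $\|Q\|\le m^{0.6}$. (For each
of them, $\EE\|Q\|^2=O(m)$.)
\item[(ii)] All charges have modulus at most $m^{0.4}$.
\item[(iii)] In each round, the charges placed at $y$ have sum $O(m^{0.4})$, as
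do those to be divided between $u$ and $v$. The positive charges among the
latter sum to at least $cm^{2/3}$, where $c>0$ is a constant.
\end{itemize}
In a round, we may then transfer any prescribed amount of order $O(m^{0.6})$
between $u$ and $v$, with error $O(m^{0.4})$. For a closed walk as in (i),
choose the amounts so as to equalize the charges within each parity class. The
resulting bridge satisfies
$$
\|Q\|^2\le CL^{-d}(A_0^2+A_1^2)+O(m^{0.8}),
$$
where $A_0$ and $A_1$ are the total charges of the even and odd monomers of the
closed walk. Note that $\EE(A_0^2+A_1^2)\le Cm$.

When (i)--(iii) fail, use a straight bridge. We obtain
$$
\liminf_{m\to\infty}\Psi(\sB_{m'})/m'\ge\log(2d)-\eps-CL^{-d}.
$$
The claim follows by \eqref{eq:trivial} and \eqref{eq:lower}.
\end{proof}

From now on we assume, without loss of generality, that $\delta=\EE\xi_1>0$. Let
$\ell=\lceil(\log n)^2\rceil$, with $n$ large. Let $G_n$ be the event that the
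first $2n$ charges have modulus at most $\ell$, and that every block of at least
$\ell$ consecutive charges among them has mean at least $\delta/2$. By the
exponential moment assumption, $1-\PP(G_n)$ decays faster than any power of $n$.
Every family below uses at most $2n$ labels and has at most $C^n$ members, so
that $|\Phi|\le Cn+\beta(\sum_{i\le2n}|\xi_i|)^2$. The complement of $G_n$
therefore contributes $o(1)$ to $\Psi$, uniformly in the family.

Call an $n$-site walk \emph{tame} if $\sum_xL_x^2\le n^{1.05}$. The next lemma is
related to the observation in \cite{CHPP} that a chain with non-zero mean charge
visits a number of sites proportional to its length.

\begin{lemma}\label{lem:tame}
For large $n$, on the event $G_n$, tame walks contribute at least half of $Y_n$.
\end{lemma}

\begin{proof}
On $G_n$, any $T$ consecutive charges have sum at least $\delta T/2-C\ell^2$.
Fix a walk and a site $x$ that it visits. Let $T_j$ be the number of monomers in
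the cube $D_j$ of radius $j$ about $x$. Since $1\le T_j\le n$, there exists
$j\le\ell^4$ with $T_{j+1}\le(1+\ell^{-3})T_j$. Every entry into $D_j$ is made
from $D_{j+1}\setminus D_j$. The time spent in $D_j$ thus consists of at most
$1+\ell^{-3}T_j$ intervals, whence
$$
\sum_{y\in D_j}Q_y\ge\tfrac12\delta T_j-C\ell^2(1+\ell^{-3}T_j)
\ge\tfrac14\delta L_x-C\ell^2.
$$
It follows that $L_x\le C\ell^2+C\sum_{y\in D_{\ell^4}}|Q_y|$. Squaring, and
summing over the visited sites,
$$
\sum_xL_x^2\le C\ell^4n+C\ell^{8d}\|Q\|^2.
$$
A walk that is not tame therefore has $\|Q\|^2\ge n^{1.01}$. Such walks
contribute at most $(2d)^ne^{-\beta n^{1.01}}$, whereas a straight walk is tame
and contributes at least $e^{-\beta n\ell^2}$.
\end{proof}

We use Talagrand's inequality \cite{Tal} in the following form; see
\cite[Cor.\ 4.7]{Led}. Let $\Phi$ be a function on a product probability space.
Suppose that, for each point $\xi$, there exist $\alpha_i(\xi)\ge0$ with
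$\sum_i\alpha_i(\xi)^2\le v$ such that
$$
\Phi(\xi)\le\Phi(\xi')+\sum_i\alpha_i(\xi)1_{\{\xi_i\ne\xi_i'\}}
\qquad\text{for all }\xi'.
$$
Then $\Phi$ differs from a median by $t$ or more with probability at most
$4e^{-t^2/(4v)}$.

\begin{lemma}\label{lem:conc}
Almost surely, $\log Y_n-\EE\log Y_n=o(n)$. Furthermore, if the tame $n$-site
walks from the origin are divided into families $\sF_1,\dots,\sF_M$, then
\begin{equation}\label{eq:union}
\EE\log Y_n\le\max_i\Psi(\sF_i)+\log M+Cn^{0.8}\sqrt{1+\log M}.
\end{equation}
\end{lemma}

\begin{proof}
Replace each $\xi_i$ by $\xi_i1_{\{|\xi_i|\le\ell\}}$. This has no effect on
$G_n$. Let $\sF$ be a family of tame $n$-site walks, and let
$\langle\cdot\rangle$ denote the average over $\sF$ with weights
$e^{-\beta\|Q\|^2}$, computed with the charges $\xi$. Let $\xi'$ be another
sequence bounded by $\ell$, with site charges $Q'$. By Jensen's inequality, and
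since $|Q_x|,|Q_x'|\le\ell L_x$,
$$
\Phi(\xi)-\Phi(\xi')\le\beta\bigl\langle\|Q'\|^2-\|Q\|^2\bigr\rangle
\le4\beta\ell^2\sum_i\langle L_{\pi_i}\rangle1_{\{\xi_i\ne\xi_i'\}}.
$$
Also,
$$
\sum_i\langle L_{\pi_i}\rangle^2\le\Bigl\langle\sum_xL_x^3\Bigr\rangle
\le n^{1.575}.
$$
Talagrand's inequality applies, for large $n$, with $v=n^{1.6}$. The first claim
follows by Lemma \ref{lem:tame} and the Borel--Cantelli lemma. The second
follows as in Lemma \ref{lem:psi}(b).
\end{proof}

It remains to show that $\limsup n^{-1}\EE\log Y_n\le g_-$. In two or more
dimensions there is room to concatenate arbitrary walks with little overlap. In
one dimension we rearrange the chain.

\begin{proof}[Proof of Theorem \ref{thm:charged} when $d\ge2$]
Let $\eps\in(0,1)$, let $n$ be large, and put $m=\lfloor\eps n\rfloor$. Divide a
chain of $N$ monomers into $k=\lfloor N/(n+3m)\rfloor$ \emph{blocks} of $n$
monomers, each followed by a \emph{connector} of $3m$ monomers.

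Given the charges, we construct a random walk from independent pieces. Each
block is drawn from its own polymer measure, conditioned to finish at least as
high as it starts. By symmetry, this condition has probability at least
$\frac12$. The $3m+1$ steps that follow a block consist of $a$ steps $e_2$, then
$b$ steps $e_1$, and then steps $-e_2$. Here $(a,b)$ is uniform on
$\{1,\dots,m\}\times\{m+1,\dots,2m\}$. Their total displacement is uniform on a
set of $m^2$ vectors. The last connector is prolonged in the direction $e_1$ so
as to use any remaining monomers.

Write $Q=\sum_cQ^c+Q'$, where $Q^c$ is the contribution of the $c$th block and
$Q'$ is that of the connectors. Let $E$ denote expectation over both the charges
and the construction. The logarithm of a partition function is at least the
entropy of any law on its walks minus the mean cost, with equality for the
polymer measure. Therefore,
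\begin{equation}\label{eq:gibbs}
\EE\log Y_N\ge k(\EE\log Y_n-\log2)
-\beta\Bigl(E\|Q\|^2-\sum_cE\|Q^c\|^2\Bigr).
\end{equation}
The same identity for a single block, with \eqref{eq:trivial}, shows that
$E\|Q^c\|^2\le Cn$.

No site is visited more than twice by connectors, so that
$E\|Q'\|^2\le C(km+n)$. Each connector gains height at least $m$, so blocks
$c<c'$ can meet only if $(c'-c)m\le2n$. On averaging over the connector that
follows block $c$,
$$
E\sum_x|Q_x^cQ_x^{c'}|\le m^{-2}\bigl(n\,\EE|\xi_1|\bigr)^2\le C\eps^{-2}.
$$
Hence $E\|\sum_cQ^c\|^2\le\sum_cE\|Q^c\|^2+Ck\eps^{-3}$. By the Cauchy--Schwarz
inequality, the last bracket in \eqref{eq:gibbs} is at most $Ckn\sqrt\eps$ when
$n$ and $k$ are large.

Let $N\to\infty$ to obtain
$$
(n+3m)g_-\ge\EE\log Y_n-Cn\sqrt\eps.
$$
Now divide by $n$, let $n\to\infty$, and let $\eps\to0$. The theorem follows by
Lemma \ref{lem:conc}.
\end{proof}

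\begin{proof}[Proof of Theorem \ref{thm:charged} when $d=1$]
A \emph{hairpin} is a pair of walks in an interval $[0,x]$, the first from $0$
to $x$ and the second from $x$ to $0$. Let $\sH_{m,m'}$ be the family of
hairpins, with $x$ arbitrary, whose walks have $m$ and $m'$ sites. The two walks
carry distinct labels and contribute to the same charge $Q$.

Place any number of such hairpins on adjacent disjoint intervals. Follow their
first walks from left to right, turn at one new site, and return along their
second walks. Finish with a straight run to the left. The times allotted to each
hairpin are fixed, so that
\begin{equation}\label{eq:hairpin}
\Psi(\sH_{m,m'})\le g_-(m+m').
\end{equation}

Let $\pi$ be a tame $n$-site walk. By symmetry, it is enough to treat the case
$\pi_1\le\pi_n$. Choose $a\le\pi_1$ and $b\ge\pi_n$, within distance $n^{3/4}$ of
these two sites respectively, such that each of the edges $\{a-1,a\}$ and
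$\{b,b+1\}$ is crossed at most $n^{1/4}$ times. Classify the walks by $a$, $b$,
$\pi_n$, the times of these crossings, and the first times at which the minimum
and the maximum are attained. The number $M$ of classes satisfies
$\log M\le Cn^{1/4}\log n$. The error term in \eqref{eq:union} is thus $o(n)$.

Fix a class. Let $\sF_-$, $\sF_0$, $\sF_+$ be the families of restrictions of
its walks to the zones $(-\infty,a-1]$, $[a,b]$, $[b+1,\infty)$. They use fixed
sets of labels, with sizes $n_-$, $n_0$, $n_+$ summing to $n$. The cost
$\|Q\|^2$ is the sum of the costs in the three zones. The class therefore has
$$
\Psi\le\Psi(\sF_-)+\Psi(\sF_0)+\Psi(\sF_+).
$$

In a member of $\sF_0$, replace each missing excursion by one new monomer, at
$a-1$ or $b+1$ as appropriate. Add a straight run from $a-1$ at the beginning,
and a straight run to $b+1$ at the end. The result is a bridge.

Suppose $n_+>0$. A member of $\sF_+$ is a sequence of excursions from $b+1$ to
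itself. Put one new monomer at $b$ between successive excursions, and one before
the first and after the last. Split the resulting walk at its first visit to its
maximum, and begin the second part with a new monomer at that site. The result
is a translate of a hairpin. The family $\sF_-$ is treated in the same way,
after reflection.

Each of these maps is injective, and the sequence of labels in its image is
fixed by the class. It adds at most $Cn^{3/4}$ monomers. Of these, at most
$Cn^{1/4}$ lie outside the two straight runs. On $G_n$, the added charges form a
vector of norm at most $C\ell n^{3/8}$, while tameness gives
$\|Q\|\le\ell n^{0.525}$. The cost therefore changes by at most
$C\ell^2n^{0.9}$.

By \eqref{eq:lower}, \eqref{eq:hairpin}, and invariance under relabelling,
$$
\Psi(\sF_j)\le g_-n_j+C\ell^2n^{0.9},\qquad j\in\{-,0,+\}.
$$
Inequality \eqref{eq:union} now yields $\EE\log Y_n\le g_-n+o(n)$. The theorem
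follows by Lemma \ref{lem:conc}.
\end{proof}

\end{document}
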